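\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\avg}{\frac1\tau\int_J}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[Smoothing by noise for anisotropic 3D Navier-Stokes]
{Smoothing by noise and ergodicity for the damped 3D Navier-Stokes equations without vertical viscosity}
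\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes equations on $\TT^3$ with horizontal viscosity only and a Brinkman-Forchheimer term $a|u|^{2\alpha}u$, $\alpha>1$. The deterministic system does not regularize in the vertical variable. We prove that an additive noise makes it do so, even if it consists of one Fourier mode of arbitrarily small amplitude. Almost surely, the $H^1$ norm of the solution at any positive time is bounded independently of the initial condition, by a random variable with moments of all orders. When a large enough finite number of modes is forced, there is a unique invariant measure, and the law of the solution converges to it faster than any power of time. The results hold for all positive values of the horizontal viscosity and of the damping, and they are uniform in the limit of vanishing vertical viscosity.
\end{abstract}

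\maketitle

\section{Introduction}\label{s1}
In models of the ocean and of the atmosphere, the vertical eddy viscosity is much smaller than the horizontal one. Neglecting it leads to the system
\[
\partial_t u-\nu\Delta_h u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0,
\]
where $\Delta_h=\partial_1^2+\partial_2^2$. The energy estimate does not control the vertical derivative of the horizontal velocity. The classical well-posedness results \cite{CDGG,Ift,Pai}, which are local in time or for small data, therefore assume some vertical regularity of the initial condition and propagate it.

Large data can be handled after adding a Brinkman-Forchheimer term $a|u|^{2\alpha}u$ with $\alpha>1$. H.~Bessaih, S.~Trabelsi and H.~Zorgati \cite{BTZ} proved global well-posedness when $u_0$ and $\partial_3u_0$ are square integrable. H.~Bessaih and A.~Millet \cite{BM} extended this to multiplicative noise on $\RR^3$, and proved a large deviation principle on bounded time intervals. These results rest on an inequality of the form
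\begin{equation}\label{growth}
\frac{d}{dt}\|\partial_3u\|_{L^2}^2\le C\|\partial_3u\|_{L^2}^2 .
\end{equation}
It gives no gain of regularity, and it allows the norm on which uniqueness depends to grow exponentially. Hence it does not even yield an invariant measure in the space where the equation is well posed.

With full viscosity, parabolic smoothing removes this difficulty; see M.~R\"ockner and X.~Zhang \cite{RZ} for the ergodicity of the tamed 3D equations. With horizontal viscosity, the results we know of are two-dimensional, where the enstrophy identity bounds the missing derivative \cite{LZZ}. Sun, Qiu and Tang \cite{SQT} obtained unique ergodicity under boundary conditions which provide a Poincar\'e inequality. S.~Liang \cite{Liang} obtained it on $\RR^2$ with a linear damping which is large compared with the noise. See also \cite{SYL} for the obstructions on $\TT^2$.

\medskip

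This paper deals with the three-dimensional model of \cite{BM}, on the torus and with additive noise:
\begin{equation}\label{eq}
du+\big[u\cdot\nabla u+a|u|^{2\alpha}u+\nabla p-\nu\Delta_hu-\e\partial_3^2u\big]dt=\sum_j g_j\,d\beta_j,\qquad \dv u=0 .
\end{equation}
The parameters $\nu>0$, $a>0$ and $\alpha>1$ are arbitrary. The case of interest is $\e=0$, and all the estimates are uniform in $\e\in[0,1]$. We show that the noise supplies the missing vertical smoothing. Under a mild condition, satisfied by the single mode $g_1=\kappa(0,0,\sin x_1)$ for any $\kappa\ne0$, we have almost surely
\begin{equation}\label{main}
\sup_{u_0}\|u(t)\|_{H^1}\le \cK\,t^{-L},\qquad 0<t\le1,
\end{equation}
where $\cK$ has moments of all orders. Without noise and for $\e=0$, the left hand side is infinite. The estimate \eqref{main} gives invariant measures. If enough modes are forced, we also prove that the invariant measure is unique and mixing.

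\smallskip

The underlying mechanism is classical. If $u_3$ varies horizontally, the transport term $u_3\partial_3$ converts vertical oscillations into horizontal ones, which are dissipated. For a scalar in a given shear flow, this hypoelliptic effect has been quantified by J.~Bedrossian and M.~Coti~Zelati \cite{BCZ} and by D.~Albritton, R.~Beekie and M.~Novack \cite{ABN}. The use of noise to transfer energy from undamped to damped modes was studied in finite dimension by J.~Bedrossian and K.~Liss \cite{BL}.

Here the shear is the unknown solution, and only its energy bounds can be used. Since $\partial_3u$ may concentrate near a few horizontal planes, we need information on $u_3$ in every plane. The energy bounds do not even define $\nabla_hu_3$ as a function there. We therefore use the noise only to show that $u_3$ is not nearly constant on any horizontal disc of small radius $\ell$, for half of the time and with a lower bound polynomial in $\ell$. The shear may still be confined to a fraction $\ell^K$ of the disc. But in dimension two such a set has capacity at least of order $1/|\log\ell|$, so it is enough to produce a large dissipation rate. Our bilinear form is a weighted variant of the cross term of hypocoercivity \cite{Vil1}, and our pathwise use of the roughness of Brownian motion is in the spirit of M.~Hairer and N.~Pillai \cite{HP}.

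\smallskip

Section \ref{s2} contains the notations, the estimates of the nonlinear terms and the assumption on the noise. In section \ref{s3} we prove a decay estimate for vertically oscillating solutions of a linear equation (Proposition \ref{key}), deduce \eqref{main} (Theorem \ref{smoothing}), and give examples. In section \ref{s4} the same decay estimate, applied to the difference of two solutions, yields ergodicity (Theorem \ref{mixing}). Two technical proofs are postponed to the appendix. The damping is used throughout, and we do not treat $a=0$ or $\alpha\le1$. We do not prove uniqueness for initial data which are only square integrable. The number of modes required for ergodicity depends on the parameters, and no exponent has been optimized.

\section{The functional setting}\label{s2}
\subsection{Notations}
Let $\TT^3=(\RR/2\pi\mathbb Z)^3$. We write $x=(x_h,z)$ for points, $F=(F_h,F_3)$ for vector fields and $u=(v,w)$ for the velocity, so that
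\begin{equation}\label{div}
\partial_3w=-\dv_hv .
\end{equation}
The norm and scalar product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$, the norm of $L^p$ is $\|\cdot\|_p$, and $L^p_zL^r_h=L^p(\TT;L^r(\TT^2))$. The space $H^{s,s'}$ has the norm
\[
\|F\|_{s,s'}^2=\sum_{n\in\mathbb Z^2,\,j\in\mathbb Z}(1+|n|^2)^s(1+j^2)^{s'}|\hat F(n,j)|^2 .
\]
Let $H$ be the space of divergence-free fields in $L^2$, with no condition on the mean. Set $V=H\cap H^1$ and $\tilde H^{0,1}=H\cap H^{0,1}$. The projection on $H$ is $P={\rm Id}-\nabla\Delta^{-1}\dv$, where $\Delta^{-1}$ vanishes on constants. We put
\[
q=2\alpha+2>4,\quad q'=\tfrac q{q-1},\quad \cN(u)=a|u|^{2\alpha}u,
\]
\[
\Delta_\e=\nu\Delta_h+\e\partial_3^2,\qquad \nabla_\e=(\sqrt\nu\,\nabla_h,\sqrt\e\,\partial_3).
\]
Unless otherwise stated, the constants $C,c>0$ depend only on $\nu,a,\alpha$. They never depend on $\e$. We use the standard inequalities
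\begin{gather}
\|F\|_{L^\infty_zL^2_h}^2\le C\|F\|\|F\|_{0,1},\qquad \|F\|_{L^2_zL^4_h}^2\le C\|F\|\|F\|_{1,0},\label{GN}\\
\|F\|_{L^2_zL^6_h}\le C\|F\|_{1,0},\quad \|F\|_{L^\infty_zL^3_h}\le C\|F\|_{H^{5/6}},\quad \|F\|_{-2,-3/4}\le C\|F\|_1 .\label{emb}
\end{gather}

\subsection{Estimates of the nonlinear terms}
For $u,u'\in\RR^3$ and $A=(|u|+|u'|)^\alpha$, we have the well-known inequalities
\begin{equation}\label{mono}
(\cN(u)-\cN(u'))\cdot(u-u')\ge cA^2|u-u'|^2,\quad |\cN(u)-\cN(u')|\le CA^2|u-u'|.
\end{equation}
The next lemma is a periodic version of estimates from \cite{BTZ,BM}.

\begin{lemma}\label{trilinear}
Let $u\in H\cap H^{1,1}$, $\zeta\in H\cap H^{1,0}$ and $\zeta'\in H^{1,0}$, and set $\xi=\partial_3u$. Then
\begin{align}
\int|\zeta\cdot\nabla u|\,|\zeta'|\,dx&\le C\|u\|_{1,1}\big(\|\zeta\|\|\zeta\|_{1,0}\|\zeta'\|\|\zeta'\|_{1,0}\big)^{1/2},\label{tri1}\\
|(\xi\cdot\nabla u,\zeta')|&\le C\int|u|\big(|\xi||\nabla_h\zeta'|+|\nabla_h\xi||\zeta'|\big)dx .\label{tri2}
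\end{align}
\end{lemma}
\begin{proof}
By H\"older's inequality, the left hand side of \eqref{tri1} is at most
\[
\big(\|\nabla_hu\|_{L^\infty_zL^2_h}\|\zeta_h\|_{L^2_zL^4_h}+\|\zeta_3\|_{L^\infty_zL^2_h}\|\xi\|_{L^2_zL^4_h}\big)\|\zeta'\|_{L^2_zL^4_h}.
\]
We conclude with \eqref{GN} and $\partial_3\zeta_3=-\dv_h\zeta_h$. For \eqref{tri2}, write $\xi\cdot\nabla u=\xi_h\cdot\nabla_hu-(\dv_hv)\xi$ and integrate by parts in $x_h$.
\end{proof}

\subsection{The random forcing}
Let $\beta_j$ be finitely or countably many independent standard Brownian motions, let $g_j\in H\cap H^5$, and set $Z(t)=\sum_j\beta_j(t)g_j$. Let $\cD=(\partial_1,\partial_2,\partial_1^2,\partial_1\partial_2,\partial_2^2)$.

\smallskip
\noindent{\bf Condition (C):} There are constants $B,b>0$ such that
\[
\sum_j\|g_j\|_{H^5}^2\le B\qquad\text{and}\qquad \sum_j|\cD g_{j,3}(x)|^2\ge b\quad\text{for all }x\in\TT^3 .
\]

Fix $\phi=\phi_0^4$ with integral one, where $\phi_0$ is smooth, radial and supported in the unit disc of $\RR^2$. Then $|\cD\phi|\le C\phi^{1/2}$. The letter $\ell$ always denotes a number $2^{-n}$, $n\ge1$. Set $\phi_\ell=\ell^{-2}\phi(\cdot/\ell)$ and
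\[
\cM_\ell F=\cD(\phi_\ell*_hF_3),\qquad \tau=\ell^{200},\qquad \delta=\ell^{110},
\]
where $*_h$ is the convolution in $x_h$. The intervals $[i\tau,(i+1)\tau]\subset[0,1]$, $i\in\mathbb Z$, are called \emph{windows}.

\begin{defn}\label{rough}
A path $Z$ is \emph{$\ell$-rough} if $\|Z\|_{C^{1/4}([0,1];H^5)}\le\ell^{-1}$ and if, for every window $J$, every $x\in\TT^3$ and every $\gamma\in\RR^5$,
\[
\big|\{t\in J:\ |\cM_\ell Z(t,x)-\gamma|\le3\delta\}\big|\le\tau/2 .
\]
\end{defn}

The following lemma, proved in the appendix, is the only probabilistic input of the smoothing estimate.

\begin{lemma}\label{lemrough}
Assume {\bf (C)}. There is a random number $\ell_Z\in(0,\frac12]$, depending only on $Z|_{[0,1]}$, such that a.s. $Z$ is $\ell$-rough for $\ell=\ell_Z$ and for all smaller $\ell$. Moreover $\EE\,\ell_Z^{-p}\le C(p,B,b)$ for every $p\ge1$.
\end{lemma}

\section{Instantaneous smoothing of the solutions}\label{s3}
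All the estimates of this section are pathwise. In view of section \ref{s4} we allow an additional force $f$, and consider
\begin{equation}\label{path}
u(t)=u_0+\int_0^t\big[\Delta_\e u-P\big(u\cdot\nabla u+\cN(u)\big)+f\big]ds+Z(t).
\end{equation}
Equation \eqref{eq} corresponds to $f=0$.

\subsection{Galerkin approximation and a priori bounds}
Let $Z\in C([0,1];H\cap H^5)$ with $Z(0)=0$, and let $f\in L^\infty(0,1;V)$. Set
\begin{gather*}
y=u-Z,\qquad \fz=\sup_t\|Z(t)\|_{H^5}+\|f\|_{L^\infty H^1},\\
e(t)=1+\|\nabla_\e u(t)\|^2+\|u(t)\|_q^q,\qquad E_s=1+\|y(s)\|^2+\fz^q .
\end{gather*}
The next proposition adapts the estimates of \cite{BTZ,BM}.

\begin{prop}\label{wp}
For $u_0\in V$, equation \eqref{path} has a unique solution $u\in C([0,1];H)\cap L^\infty(0,1;V)$ such that $u\in L^q_{t,x}$ and $\nabla_\e\nabla u,\ |u|^\alpha\nabla u\in L^2_{t,x}$. For all $s,t$, and for both $\partial=\partial_3$ and $\partial=\nabla$,
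\begin{gather}
\|y(t)\|\le C\big(t^{-1/(2\alpha)}+\fz+\fz^{1/q}\big),\label{down}\\
\sup_{[s,1]}\|u\|^2+\int_s^1e\,dt\le CE_s,\label{energy}\\
\sup_{[s,1]}\|\partial y\|^2+\int_s^1\big(\|\nabla_\e\partial y\|^2+\||u|^\alpha\partial y\|^2\big)dt\le C\big(\|\partial y(s)\|^2+E_s^2\big).\label{H1}
\end{gather}
Let $u'$ be another solution, with the same $Z$ and with force $f'$. Then $\zeta=u-u'$ and $A=(|u|+|u'|)^\alpha$ satisfy
\begin{equation}\label{stab}
\frac d{dt}\|\zeta\|^2+\|\nabla_\e\zeta\|^2+c\|A\zeta\|^2\le C\big(1+\|u'\|_{1,1}^2\big)\|\zeta\|^2+2(f-f',\zeta).
\end{equation}
\end{prop}

\begin{proof}
We first work with the Fourier-Galerkin approximations of the equation for $y$, keeping the notation $u=y+Z$. Testing with $y$ gives
\begin{align*}
\frac12\frac d{dt}\|y\|^2+\|\nabla_\e y\|^2+a\|u\|_q^q&=(\cN(u),Z)-(u\cdot\nabla Z,u)+(\Delta_\e Z+f,y)\\
&\le\frac a2\|u\|_q^q+C(\fz+\fz^q).
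\end{align*}
This implies \eqref{energy}. It also implies $\frac d{dt}\|y\|^2+c\|y\|^q\le C(\fz+\fz^q)$, which gives \eqref{down} on any time interval.

Next differentiate in $x_i$ and test with $\partial_iy$. We obtain
\begin{align*}
\frac12\frac d{dt}\|\partial_iy\|^2&+\|\nabla_\e\partial_iy\|^2+a\||u|^\alpha\partial_iy\|^2\\
&\le|(\partial_iu\cdot\nabla u,\partial_iy)|+C\fz\int|u|^{2\alpha}|\partial_iy|\,dx+C\fz(1+\|u\|)\|\partial_iy\| .
\end{align*}
For $i=3$ we estimate the trilinear term by \eqref{tri2}. For $i=1,2$ we write it as $-(\partial_iu\cdot\nabla\partial_iy,u)$. In both cases each second derivative which appears contains a horizontal one. Since $\alpha>1$, any multiple of $|u|^2$ is bounded by $\frac a8|u|^{2\alpha}+C$. Young's inequality yields
\[
\frac d{dt}\|\partial y\|^2+\|\nabla_\e\partial y\|^2+a\||u|^\alpha\partial y\|^2\le C\|\partial y\|^2+C\fz^2e,
\]
and \eqref{H1} follows from Gronwall's lemma.

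The approximations of $y$ are thus bounded in $L^\infty V$, and their time derivatives in $L^{q'}H^{-4}$. A subsequence converges in $C([0,1];H)$ and almost everywhere. The limit gives a solution, which satisfies the estimates for $s=0$.

For two solutions in the stated class, $\zeta\in L^q_{t,x}$ and $\partial_t\zeta\in L^{q'}_{t,x}$. We may therefore test with $\zeta$, and \eqref{mono} and \eqref{tri1} give \eqref{stab}, hence uniqueness. Restarting the approximation from $u(s)\in V$ gives the estimates for every $s$.
\end{proof}

By uniqueness the whole Galerkin sequence converges, so $u$ is a measurable and non-anticipating function of $(u_0,Z)$. Restarting at integer times, we see that \eqref{eq} defines a Markov semigroup $(P_t)_{t\ge0}$ on $V$.

For $u_0\in\tilde H^{0,1}$, the solutions issued from the Fourier truncations of $u_0$ converge in $C([0,1];H)$, by \eqref{energy}, \eqref{stab} and \eqref{H1} with $\partial=\partial_3$. The limit is a solution in $L^\infty H^{0,1}\cap L^2H^{1,1}\cap L^q_{t,x}$, which is the class used in \cite{BM}. We call it the solution issued from $u_0$.

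\subsection{Decay of vertical oscillations}
Both $\partial_3y$ and the difference of two solutions solve an equation of the form
\begin{equation}\label{lin}
\partial_t\zeta+P\big(u\cdot\nabla\zeta+F\big)=\Delta_\e\zeta,\qquad \dv\zeta=0 .
\end{equation}
A \emph{cut-off} on $[t_0,t_1]$ is a function $\varphi\in C^1([t_0,t_1];C^\infty(\TT^3))$ with $0\le\varphi\le1$, $\varphi(t_0)=0$ and $\varphi(t_1)=1$. The norms $\|\varphi\|_{C^i}$ refer to the space variable only. For $k\ge1$ let $R_k=(k+\partial_3)^{-1}$. The operators $kR_k$ and $\partial_3R_k$ are contractions of every $H^{s,s'}$, and
\begin{equation}\label{Rk}
\|R_kG\|_{s,s'+3/4}\le k^{-1/4}\|G\|_{s,s'} .
\end{equation}
Smallness of $kR_k\zeta$ means that $\zeta$ lives at vertical frequencies much larger than $k$. The following proposition says that such a solution decays quickly.

\begin{prop}\label{key}
There are constants $M\ge1$, $\ell_0$ and $C$ with the following property. Let $\ell\le\ell_0$, let $Z$ be $\ell$-rough, and let $u$ be given by Proposition \ref{wp} with $\|f\|_{L^\infty H^1}\le1$. Let $I\subset[0,1]$ be a closed interval such that
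\begin{equation}\label{hypu}
|I|\ge\ell^{1/2},\qquad \sup_I\|u\|^2+\int_Ie\,dt\le\ell^{-1}.
\end{equation}
Let $\zeta:I\to H$ be a weakly continuous solution of \eqref{lin}. Assume that for some $\Lambda>0$ and $k\ge\ell^{-M}$:

{\rm (a)} $\displaystyle\sup_I\|\zeta\|^2+\int_I\big(\|\nabla_\e\zeta\|^2+\||u|\zeta\|^2\big)dt\le\Lambda^2$;

{\rm (b)} $\displaystyle\int_I\|F\|_1\,dt\le\ell^Mk^{1/4}\Lambda$ and $\displaystyle\int_I\|kR_k\zeta\|^2dt\le\ell^{2M}\Lambda^2$;

{\rm (c)} there are functions $r_1,r_2\ge0$ with $\int_Ir_1\,dt\le\ell^{-1}\Lambda^2$ and $\int_Ir_2\,dt\le\ell^M\Lambda^2$ such that, for every cut-off $\varphi$ on an interval $[t_0,t_1]\subset I$,
\[
\|\zeta(t_1)\|^2\le\int_{t_0}^{t_1}\Big[\int\partial_t\varphi\,|\zeta|^2dx+r_1\|\varphi\|_{C^1}+r_2\|\varphi\|_{C^2}\Big]dt .
\]
Then $\|\zeta(t)\|^2\le C\ell\Lambda^2$ for some $t\in I$.
\end{prop}

\begin{proof}
The letter $K$ denotes exponents which may change from line to line. They depend only on $q$, and not on $M$, which is chosen larger than $4K+4$ for all of them.

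The interval $I$ contains at least $\ell^{1/2}/(2\tau)$ windows. By Chebyshev's inequality one of them, $J=[t_0,t_1]$, satisfies
\begin{equation}\label{window}
\begin{gathered}
\avg e\,dt\le C\ell^{-3/2},\qquad \avg\|\zeta\|_{1,0}^2\,dt\le C\ell^{-1/2}\Lambda^2,\\
\avg r_1\,dt\le C\ell^{-3/2}\Lambda^2 .
\end{gathered}
\end{equation}
We prove that $\|\zeta(t_1)\|^2\le C\ell\Lambda^2$.

\medskip
\noindent{\bf Step 1: Localization where the vertical velocity is not flat.}
Let $m=\cM_\ell u$. A subscript $\eta$ denotes mollification in $z$ at scale $\eta=\ell^{160}$. By \eqref{div}, every first derivative of $m$ is a sum of horizontal convolutions of components of $u$ with derivatives of $\phi_\ell$ of order at most three. Thus $\|\nabla m\|_{L^4_zL^\infty_h}\le C\ell^{-5}\|u\|_4\le C\ell^{-5}e$, and
\begin{equation}\label{meta}
\|m-m_\eta\|_\infty\le C\eta^{3/4}\ell^{-5}e,\qquad \|\nabla m_\eta\|_\infty\le C\eta^{-1/4}\ell^{-5}e .
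\end{equation}

Equation \eqref{path} and \eqref{emb} give
\[
\|\partial_ty\|_{-2,-1}\le C\big(\|\nabla_\e u\|+\|u\|_4^2+\|u\|_q^{q-1}+1\big)\le Ce .
\]
Since $\partial_ty$ is divergence free, it follows that $\|\partial_ty_3\|_{-3,0}\le Ce$. Hence $\|\cM_\ell\partial_ty\|_{L^2_zL^\infty_h}\le C\ell^{-6}e$. By \eqref{window}, for each $x$ the function $(\cM_\ell y)_\eta(\cdot,x)$ varies on $J$ by at most
\[
C\eta^{-1/2}\ell^{-6}\,\tau\ell^{-3/2}\le C\ell^{112}\le\delta .
\]
Moreover $\|(\cM_\ell Z)_\eta-\cM_\ell Z\|_\infty\le C\eta\ell^{-1}\le\delta$. So on $J$ the function $m_\eta(\cdot,x)-\cM_\ell Z(\cdot,x)$ stays within $2\delta$ of a constant. By Definition \ref{rough}, for \emph{every} $x$ we have $|m_\eta(t,x)|\ge\delta$ on at least half of $J$.

For $p\in\RR^5$ let $\chi(p)=|p|^2/(|p|^2+\delta^2)$, so that $|\nabla\chi|\le\delta^{-1}$. We have shown that $\int_J\chi(m_\eta)\,dt\ge\tau/4$ everywhere. Define the cut-off
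\[
\varphi(t,x)=\int_{t_0}^t\chi(m_\eta(s,x))\,ds\Big/\int_J\chi(m_\eta(s,x))\,ds .
\]
Then $\partial_t\varphi\le4\chi(m_\eta)/\tau$, and $\|\varphi\|_{C^2}\le\ell^{-K}$ by \eqref{hypu}. By \eqref{window} and \eqref{meta},
\[
\|\varphi\|_{C^1}\le C\delta^{-1}\eta^{-1/4}\ell^{-7}=C\ell^{-157},\qquad \int_Jr_1\,dt\le C\ell^{198}\Lambda^2 .
\]
Assumption (c) therefore gives
\[
\|\zeta(t_1)\|^2\le\frac4\tau\int_J\!\int\chi(m_\eta)|\zeta|^2dx\,dt+C\ell\Lambda^2 .
\]
Let $\bar\zeta=\phi_\ell*_h\zeta$, so that $\|\zeta-\bar\zeta\|\le\ell\|\nabla_h\zeta\|$. By \eqref{meta}, $|\chi(m_\eta)-\chi(m)|\le C\ell^5e$. Using \eqref{window} again, we obtain
\begin{equation}\label{step1}
\|\zeta(t_1)\|^2\le\frac8\tau\int_J\!\int\chi(m)|\bar\zeta|^2dx\,dt+C\ell\Lambda^2 .
\end{equation}

\medskip
\noindent{\bf Step 2: Freezing the vertical velocity.}
Let $\rho=\ell^{1200}$. Divide $J$ into intervals of length $\tau_*$, a fixed integer power of $\ell$ such that $\rho^{-6}\ell^{-1}\tau_*^{1/q}\le\ell^{200}$. On each of them, let $w^*$ be the value of $w$ at the left endpoint, mollified in the three space variables at scale $\rho$.

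By \eqref{path}, \eqref{hypu} and the H\"older bound on $Z$, we have $\|u(t)-u(s)\|_{H^{-4}}\le C\ell^{-1}|t-s|^{1/q}$ on $I$. The mollifier maps $H^{-4}$ to $L^\infty$ with norm at most $C\rho^{-6}$. Its error in $H^{5/6}$ is at most $C\rho^{1/6}\|w\|_{H^1}$, and $\|w\|_{H^1}^2\le Ce$ by \eqref{div}. Hence \eqref{emb} gives
\begin{equation}\label{freeze}
\|w-w^*\|_{L^\infty_zL^3_h}\le C\ell^{200}e^{1/2}.
\end{equation}

For a fixed point $x=(x_h,z)$, let $\langle\cdot\rangle$ denote the average over the plane of height $z$ for the probability measure $\phi_\ell(x_h-x_h')\,dx_h'$. Thus $\bar\zeta(x)=\langle\zeta\rangle$. Set
\[
\tilde w=w^*-\langle w^*\rangle,\qquad \cV=\langle\tilde w^2\rangle,\qquad \delta_1=\ell^2\delta=\ell^{112},
\]
and $m^*=\cD\phi_\ell*_hw^*$. The kernel $\cD\phi_\ell$ has mean zero, and $|\cD\phi_\ell|\le C\ell^{-3}\phi_\ell^{1/2}$. The Cauchy-Schwarz inequality gives $|m^*|\le C\ell^{-2}\cV^{1/2}$, so that $\chi(m^*)\le C\cV/(\cV+\delta_1^2)$. By \eqref{freeze}, $|m-m^*|\le C\ell^{196}e^{1/2}$. Thus \eqref{step1} implies
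\begin{equation}\label{step2}
\|\zeta(t_1)\|^2\le\frac C\tau\int_J\!\int\frac{\cV}{\cV+\delta_1^2}\,|\bar\zeta|^2dx\,dt+C\ell\Lambda^2 .
\end{equation}

\medskip
\noindent{\bf Step 3: A commutator identity.}
On each interval of length $\tau_*$, define the time-independent bilinear form
\[
\cB(G,G')=\int\frac{\langle G\rangle\cdot\langle\tilde wG'\rangle}{\cV+\delta_1^2}\,dx .
\]
The Cauchy-Schwarz inequality gives a bound which does not involve $\rho$:
\begin{equation}\label{B0}
|\cB(G,G')|\le\delta_1^{-1}\|G\|\|G'\| .
\end{equation}
We can also write $\cB(G,G')=\int\Psi(x_h,x_h',z)\,G(x_h,z)\cdot G'(x_h',z)\,dx_h\,dx_h'\,dz$, where $\Psi$ and its derivatives of order at most $20$ are bounded by $\ell^{-K}$. Let $\cB'$ be the form with kernel $\partial_3\Psi$, so that
\[
\cB(\partial_3G,G')=-\cB(G,\partial_3G')-\cB'(G,G').
\]
Expanding $\Psi$ in Fourier series in $(x_h,x_h')$ shows that for $|s|\le1$,
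\begin{equation}\label{B1}
|\cB(G,G')|+|\cB'(G,G')|\le\ell^{-K}\|G\|_{-3,-s}\|G'\|_{-3,s}.
\end{equation}

Since $\dv(w\zeta)=\zeta\cdot\nabla w$, equation \eqref{lin} reads $\partial_t\zeta=-\partial_3(w\zeta)+\e\partial_3^2\zeta+G$ with
\[
G=\nu\Delta_h\zeta-P\big(\partial_1(v_1\zeta)+\partial_2(v_2\zeta)+F\big)+\nabla\Delta^{-1}\partial_3(\zeta\cdot\nabla w).
\]
By \eqref{emb}, $\|G\|_{-3,-3/4}\le C(e^{1/2}\|\zeta\|+\|F\|_1)$. Let $U=R_k\zeta$. Then
\[
\partial_3U=\zeta-kU,\qquad \partial_tU=-w\zeta+kR_k(w\zeta)+\e\partial_3^2U+R_kG .
\]
We have $\zeta\in L^\infty L^2$, $\partial_t\zeta\in L^1H^{-3,-1}$, $U\in L^\infty H^{0,1}$ and $\partial_tU\in L^1H^{-3,0}$. So \eqref{B1} and a Fourier truncation justify the product rule, which gives
\begin{equation}\label{virial}
\frac d{dt}\cB(\zeta,U)=\cB(w\zeta,\zeta)-\cB(\zeta,w\zeta)+T_1+T_2+T_3,
\end{equation}
where
\begin{align*}
T_1&=-\cB(w\zeta,kU)+\cB'(w\zeta,U)+\cB\big(\zeta,kR_k(w\zeta)\big),\\
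T_2&=\e\cB(\partial_3^2\zeta,U)+\e\cB(\zeta,\partial_3^2U),\\
T_3&=\cB(G,U)+\cB(\zeta,R_kG).
\end{align*}
Since $\zeta=kU+\partial_3U$, the last term of $T_1$ is equal to
\[
\cB\big(kU,(kR_k-\partial_3R_k)(w\zeta)\big)-\cB'\big(U,kR_k(w\zeta)\big).
\]
We also have $\|\zeta\|\le\|kU\|+k^{-1}\|\partial_3\zeta\|$, which is needed only when $\e>0$. With \eqref{Rk} and \eqref{B1} we deduce
\begin{align*}
|T_1|&\le\ell^{-K}\|w\zeta\|\|kU\|,\\
|T_2|&\le\ell^{-K}\e\|\partial_3\zeta\|\|\zeta\|\le\ell^{-K}\big(\|\nabla_\e\zeta\|\|kU\|+k^{-1}\|\nabla_\e\zeta\|^2\big),\\
|T_3|&\le\ell^{-K}k^{-1/4}\|\zeta\|\big(e^{1/2}\|\zeta\|+\|F\|_1\big).
\end{align*}
Moreover $|\cB(\zeta,U)|\le\delta_1^{-1}k^{-1}\Lambda^2$ at all times. Integrate \eqref{virial} over each interval of length $\tau_*$ and sum. By (a), (b) and $k\ge\ell^{-M}$,
\[
\avg\big[\cB(\zeta,w\zeta)-\cB(w\zeta,\zeta)\big]dt\le\ell^{-K+M/4}\Lambda^2\le\ell\Lambda^2 .
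\]
By \eqref{emb} and \eqref{freeze}, $\|(w-w^*)\zeta\|\le C\ell^{200}e^{1/2}\|\zeta\|_{1,0}$. By \eqref{B0} and \eqref{window}, replacing $w$ by $w^*$ thus costs at most $C\ell^{87}\Lambda^2$. Therefore
\begin{equation}\label{step3}
\avg\big[\cB(\zeta,w^*\zeta)-\cB(w^*\zeta,\zeta)\big]dt\le C\ell\Lambda^2 .
\end{equation}

\medskip
\noindent{\bf Step 4: Coercivity of the commutator.}
Write $w^*=\tilde w+\langle w^*\rangle$. The contributions of $\langle w^*\rangle$ cancel, so
\[
\cB(\zeta,w^*\zeta)-\cB(w^*\zeta,\zeta)=\int\frac{\bar\zeta\cdot\langle\tilde w^2\zeta\rangle-|\langle\tilde w\zeta\rangle|^2}{\cV+\delta_1^2}\,dx .
\]
Let $\tilde\zeta=\zeta-\langle\zeta\rangle$. Since $\langle\tilde w\rangle=0$, we have
\[
|\langle\tilde w\zeta\rangle|^2\le\cV\langle|\tilde\zeta|^2\rangle,\qquad \bar\zeta\cdot\langle\tilde w^2\zeta\rangle\ge\tfrac12\cV|\bar\zeta|^2-\tfrac12\langle\tilde w^2|\tilde\zeta|^2\rangle .
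\]
With $\theta=\tilde w^2/(\cV+\delta_1^2)$, this gives
\begin{equation}\label{coerc}
\int\frac{\cV\,|\bar\zeta|^2}{\cV+\delta_1^2}\,dx\le2\big[\cB(\zeta,w^*\zeta)-\cB(w^*\zeta,\zeta)\big]+\int\big\langle(2+\theta)|\tilde\zeta|^2\big\rangle dx .
\end{equation}
The weight $\theta$ may be very concentrated, but $\langle\theta\rangle\le1$ and $\theta\le\ell^{-K}$. Take $r=2K\ge2$ and let $r'$ be the conjugate exponent. Then $\langle\theta^{r'}\rangle^{1/r'}\le\ell^{-K/r}=\ell^{-1/2}$. In dimension two the Sobolev-Poincar\'e inequality holds for every finite exponent, so
\[
\big\langle|\tilde\zeta|^{2r}\big\rangle^{1/r}\le C\int_{|x_h'-x_h|<\ell}|\nabla_h\zeta(x_h',z)|^2dx_h' .
\]
Here $C$ does not depend on $\ell$, because $r$ does not. By H\"older's inequality and Fubini's theorem, the last term of \eqref{coerc} is at most $C\ell^{3/2}\|\nabla_h\zeta\|^2$. By \eqref{window}, its average over $J$ is at most $C\ell\Lambda^2$. The inequalities \eqref{step2}, \eqref{step3} and \eqref{coerc} complete the proof.
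\end{proof}

To check assumption (c) we use the following computation. For a cut-off $\varphi$ we have $P(\varphi\zeta)=\varphi\zeta-\fb$, where
\begin{equation}\label{fb}
\fb=\nabla\Delta^{-1}(\zeta\cdot\nabla\varphi),\qquad \|\fb\|_{H^1}\le C\|\zeta\|\|\varphi\|_{C^1}.
\end{equation}
Suppose that $\zeta\in C_tH\cap L^\infty V\cap L^q_{t,x}$ solves \eqref{lin} with $F,\Delta_\e\zeta\in L^{q'}_{t,x}$. Multiply the equation by $2\varphi\zeta$, integrate by parts, and use $(u\cdot\nabla\zeta,\fb)=-(u\cdot\nabla\fb,\zeta)$. This gives
\begin{align}\label{LEI}
\|\zeta(t_1)\|^2\le\int_{t_0}^{t_1}\Big[&\int\partial_t\varphi\,|\zeta|^2dx+C\|\varphi\|_{C^1}\|\zeta\|\big(\|\nabla_\e\zeta\|+\||u|\zeta\|\big)\nonumber\\
&-2(F,\varphi\zeta-\fb)\Big]dt .
\end{align}

\subsection{The smoothing estimate}
We can now prove the first main result.

\begin{theorem}\label{smoothing}
Let $\nu>0$, $a>0$, $\alpha>1$, and assume {\bf (C)}. There are constants $C$ and $L$, depending only on $\nu,a,\alpha$, such that the following holds.

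{\rm (i)} Almost surely, for all $\e\in[0,1]$, all $u_0\in\tilde H^{0,1}$ and all $f$ with $\|f\|_{L^\infty H^1}\le1$, the solution of \eqref{path} satisfies
\begin{equation}\label{smooth}
\|u(t)\|_{H^1}\le C\,(t\,\ell_Z)^{-L},\qquad 0<t\le1 .
\end{equation}
In particular, the solution of \eqref{eq} satisfies $\EE\|u(t)\|_{H^1}^p\le C_p(t\wedge1)^{-Lp}$ for all $t>0$ and $p\ge1$, where $C_p$ does not depend on $u_0$ or $\e$.

{\rm (ii)} Almost surely, every $u_0\in H$ is the initial value of at least one solution of \eqref{path} with $f=0$ which lies in $C([0,1];H)\cap L^2H^{1,0}\cap L^q_{t,x}$ and satisfies \eqref{smooth}.

{\rm (iii)} The semigroup $(P_t)$ has an invariant probability measure on $V$. Every such measure $\mu$ satisfies $\int\|u\|_{H^1}^p\,d\mu\le C_p$.
\end{theorem}

\begin{proof}
We first take $u_0\in V$. Fix $t\in(0,1]$ and set $\zeta=\partial_3y$, $\xi=\partial_3u$. Since $\fz\le1+\ell_Z^{-1}$, the estimate \eqref{down} gives
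\[
E:=\sup_{s\ge t/2}E_s\le C\big(t^{-1}+\ell_Z^{-q}\big).
\]

\noindent{\bf Step 1: The equation for the vertical derivative.}
The function $\zeta$ solves \eqref{lin} with
\[
F=\xi\cdot\nabla u+\partial_3\cN(u)+F_0,\qquad F_0=u\cdot\nabla\partial_3Z-\Delta_\e\partial_3Z-\partial_3f .
\]
On $[t/2,1]$ we have $\|F_0\|\le CE$. By \eqref{div} and H\"older's inequality,
\begin{equation}\label{F1}
\|\xi\cdot\nabla u\|_1\le C\|\xi\|\|\nabla_hu\|,\qquad \|\partial_3\cN(u)\|_{q'}\le C\||u|^\alpha\xi\|\,\|u\|_q^\alpha .
\end{equation}
Here $\fb=\nabla\Delta^{-1}[\partial_3(y\cdot\nabla\varphi)-y\cdot\nabla\partial_3\varphi]$. The Calder\'on-Zygmund inequality therefore gives
\begin{equation}\label{bq}
\|\fb\|_q\le C\|y\|_q\|\varphi\|_{C^2}.
\end{equation}

The function $\zeta$ is not regular enough for \eqref{LEI}. We apply that inequality to the difference quotient $D_sy=(y(\cdot+se_3)-y)/s$, which solves \eqref{lin} with
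\[
F=D_su\cdot\nabla u(\cdot+se_3)+D_s\cN(u)+u\cdot\nabla D_sZ-\Delta_\e D_sZ-D_sf .
\]
By \eqref{mono}, $-(D_s\cN(u),\varphi D_sy)\le(D_s\cN(u),\varphi D_sZ)$. After this replacement we let $s\to0$. The damping terms converge, because $D_s\cN(u)\to\partial_3\cN(u)$ in $L^{q'}_{t,x}$ and, by \eqref{bq}, the corresponding fields $\fb$ converge in $L^q_{t,x}$. The other terms converge by dominated convergence. For these we use \eqref{tri1}, \eqref{fb} and the fact that $u\in L^2L^\infty$. The latter follows from $\|u\|_\infty\le C(\|u\|+\|\nabla u\|_{1,0})$, which is seen on the Fourier series. We obtain \eqref{LEI} for $\zeta$, with $-2(F,\varphi\zeta-\fb)$ replaced by
\[
-2(\xi\cdot\nabla u+F_0,\varphi\zeta-\fb)+2\big(\partial_3\cN(u),\varphi\partial_3Z+\fb\big).
\]
We estimate this expression by \eqref{tri2}, \eqref{fb}, \eqref{F1}, \eqref{bq} and the identity $(\xi\cdot\nabla u,\fb)=-(\xi\cdot\nabla\fb,u)$. The inequality in (c) follows, with
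\begin{align*}
r_1&=C\big(\|\zeta\|^2+\|\nabla_\e\zeta\|^2+\|\nabla_h\xi\|^2+\||u|\zeta\|^2+\||u|\xi\|^2+\|F_0\|^2\big),\\
r_2&=C\||u|^\alpha\xi\|\,\|u\|_q^\alpha\big(\|u\|_q+\fz\big).
\end{align*}
Let $I\subset[t/2,t]$ have left endpoint $s$, and let $\Lambda\ge C_0(\|\zeta(s)\|+E)$ with $C_0$ large. By \eqref{energy}, \eqref{H1} and \eqref{F1}, assumption (a) holds and
\begin{equation}\label{checks}
\int_Ir_1\,dt\le C\Lambda^2,\qquad \int_I\big(r_2+\|F\|_1\big)dt\le CE^{1/2}\Lambda .
\end{equation}

\medskip
\noindent{\bf Step 2: Iteration.}
Let $L_0=5M+5$. Let $\ell_1$ be the largest dyadic number below $c_0t^2\ell_Z^q$, where $c_0$ is a small constant; thus $E\le Cc_0\ell_1^{-1}$. We claim that for $\ell\le\ell_1$ and $I=[s,s+\ell^{1/2}]\subset[t/2,t]$,
\begin{equation}\label{claim}
\|\zeta(s)\|\le(\ell/2)^{-L_0}\quad\Longrightarrow\quad\|\zeta(s+\ell^{1/2})\|\le\ell^{-L_0}.
\end{equation}
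We apply Proposition \ref{key} with $\Lambda=2C_0(\ell/2)^{-L_0}$ and $k=\ell^{-4M-4}$. For $c_0$ small, \eqref{hypu} follows from \eqref{energy}. We have $\ell^Mk^{1/4}=\ell^{-1}$ and
\[
\|kR_k\zeta\|\le k\|y\|\le\ell^{-4M-5}\le\ell^M\Lambda .
\]
Together with \eqref{checks}, this gives (b) and (c). Hence $\|\zeta\|^2\le C\ell\Lambda^2$ at some time in $I$. Applying \eqref{H1} from that time, we get
\[
\|\zeta(s+\ell^{1/2})\|^2\le C(\ell\Lambda^2+E^2)\le C\ell\,\ell^{-2L_0}.
\]
This proves \eqref{claim} if $c_0$ is small.

Since $\|\zeta(t/2)\|$ is finite, the hypothesis of \eqref{claim} holds at $s=t/2$ for some $\ell\le\ell_1$. We apply \eqref{claim} successively with $\ell,2\ell,\dots,\ell_1$. However small the first $\ell$ is, the total time needed is at most $4\ell_1^{1/2}\le t/4$. By \eqref{H1}, it follows that $\|\zeta\|\le C\ell_1^{-L_0}$ on $[3t/4,t]$. By \eqref{energy}, this interval contains a time at which $\|\nabla_hy\|^2\le CE/t$. We apply \eqref{H1} with $\partial=\nabla$ from that time and obtain $\|u(t)\|_{H^1}\le C\ell_1^{-L_0}$. This is \eqref{smooth} with $L=qL_0$.

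\medskip
\noindent{\bf Step 3: Rough data and invariant measures.}
The estimate extends to $u_0\in\tilde H^{0,1}$ by approximation. The moment bounds follow from Lemma \ref{lemrough}, after restarting at time $t-1$ if $t>1$. This proves (i).

For $u_0\in H$, consider the solutions issued from the Fourier truncations of $u_0$. By \eqref{energy} they are bounded in $L^\infty H\cap L^2H^{1,0}\cap L^q_{t,x}$ and equicontinuous in $H^{-4}$. By \eqref{smooth}, a subsequence converges in $C([t,1];H)$ for every $t>0$, and hence in $L^2_{t,x}$. The limit solves \eqref{path} and satisfies \eqref{smooth}. It is weakly continuous at $0$, and $\|y(t)\|^2\le\|u_0\|^2+C(\fz+\fz^q)t$, so it is strongly continuous there. This proves (ii).

Let $\Phi$ be bounded and Lipschitz on $H$. By \eqref{H1} and \eqref{stab}, $P_t\Phi$ is continuous for the $L^2$ norm on each closed ball of $V$. These balls are compact in $H$. By (i), large balls carry all but an arbitrarily small part of the measures $\frac1T\int_1^{T+1}P_s(0,\cdot)\,ds$, uniformly in $T$. Hence a subsequence of these measures converges weakly on $H$ to a measure carried by $V$, and the integrals of $P_t\Phi$ converge as well. The Krylov-Bogoliubov argument shows that the limit is invariant. The moment bound in (iii) follows from invariance and from (i) at $t=1$.
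\end{proof}

\subsection{Examples}
\noindent{\bf Example 1.} Let $Z(t)=\kappa\beta(t)(0,0,\sin x_1)$ with $\kappa\neq0$. Since $|\cD\sin x_1|^2=1$, condition {\bf (C)} holds with $b=\kappa^2$. It still holds if any independent $H\cap H^5$-valued Wiener process is added.

\smallskip
\noindent{\bf Example 2.} The lower bound in {\bf (C)} cannot be dropped. Let $\e=0$ and $Z(t)=\kappa\beta(t)(1,0,0)$, where $\kappa=0$ is allowed. Let $\Gamma_t$ be the flow of the scalar equation $dX=-a|X|^{2\alpha}X\,dt+\kappa\,d\beta$; it is strictly increasing. Then $u(t,x)=(\Gamma_t(\sin nz),0,0)$ solves \eqref{eq}. The initial data are bounded in $L^\infty$, but $\|\partial_3u(t)\|=c(t,\omega)\,n$ with $c(t,\omega)>0$. Thus the viscosity and the damping alone give no smoothing.

\section{Ergodicity}\label{s4}
We now assume that all the low modes are forced, with amplitudes which may be arbitrarily small.

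\smallskip
\noindent{\bf Condition (C$_N$):} Condition {\bf (C)} holds, and every divergence-free trigonometric polynomial with frequencies of modulus at most $N$ is a finite linear combination of the $g_j$.

\begin{theorem}\label{mixing}
Let $\nu,a,B,b>0$ and $\alpha>1$. There is $N=N(\nu,a,\alpha,B,b)$ such that, under {\bf (C$_N$)}, equation \eqref{eq} has a unique invariant probability measure $\mu_\e$ on $V$ for each $\e\in[0,1]$. For every $p\ge1$ there is $C_p$, independent of $\e$, such that
\begin{equation}\label{rate}
\sup_{u_0\in\tilde H^{0,1}}\Big|\EE\,\Phi(u(t))-\int\Phi\,d\mu_\e\Big|\le C_p\,t^{-p},\qquad t>0,
\end{equation}
for all $\Phi:H\to\RR$ satisfying $|\Phi(u)-\Phi(u')|\le1\wedge\|u-u'\|$. Furthermore, $\mu_\e\to\mu_0$ weakly on $H$ as $\e\to0$.
\end{theorem}

Note that by Theorem \ref{smoothing}(iii), the mean vertical dissipation $\e\int\|\partial_3u\|^2d\mu_\e$ is $O(\e)$.

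The proof uses a generalized coupling with a feedback on the low modes, as in \cite{GMR,BKS}, and a weak Harris argument in the spirit of \cite{HMS,But}. In the applications of this method to fully viscous equations, the high modes contract because of the viscosity. Here this role is played by Proposition \ref{key}.

Let $S_N$ be the Fourier multiplier with symbol $\varrho(\cdot/N)$. The function $\varrho:\RR^3\to[0,1]$ is smooth, radial, supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. For $u_0,u_0'\in V$ set
\[
R(u_0,u_0')=\|u_0\|_{H^1}^4+\|u_0'\|_{H^1}^4 .
\]
The following proposition is proved in the appendix.

\begin{prop}\label{nudge}
There is a constant $C_1\ge1$ such that, for every small enough $\ell$, there are $\lambda$ and $N$ with the following property. Let $u$ solve \eqref{path} with $f=0$ and $u_0\in V$. Let $u'$ solve it with initial condition $u_0'\in V$ and force $f'=\lambda S_N^2(u-u')1_{[0,\sigma]}$, where $\sigma\le1$. Assume that $\|f'\|_{L^\infty H^1}\le1$, and set $\Theta=C_1(R(u_0,u_0')+\ell_Z^{-2q})$. Then
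\[
\sup_{[0,\sigma]}\|u-u'\|\le e^\Theta\|u_0-u_0'\| .
\]
If moreover $\sigma=1$ and $\Theta\le\ell^{-1}$, then
\[
\|u(1)-u'(1)\|\le\ell^{1/2}e^\Theta\|u_0-u_0'\| .
\]
The numbers $\lambda$ and $N$ depend only on $\ell,\nu,a,\alpha$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{mixing}]
By Theorem \ref{smoothing} there is a random variable $\cK\ge\ell_Z^{-2q}$, equal to a constant times a power of $\ell_Z^{-1}$, such that $R(u(1),u'(1))\le\cK$ for any two solutions whose forces are bounded by $1$ in $L^\infty H^1$. Set
\[
X=3C_1\cK-\tfrac12\log(1/\ell)\,1_{\{2C_1\cK\le1/\ell\}} .
\]
By Lemma \ref{lemrough}, $X$ has moments of all orders, and we can fix $\ell=\ell(\nu,a,\alpha,B,b)$ so small that $\EE X\le-1$. Proposition \ref{nudge} then determines $\lambda$ and $N$. From now on the constants may also depend on $p$ and on the $g_j$.

For a constant $D_0\ge1$ to be chosen, define on $V\times V$
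\[
D=\log\|u_0-u_0'\|+2C_1R(u_0,u_0'),\qquad d=\psi(D),\qquad \psi(s)=\Big(\frac{D_0}{\max(D_0,-s)}\Big)^p .
\]
The function $d$, extended by $0$ on the diagonal, is continuous, and $c(1\wedge\|u_0-u_0'\|)\le d\le1$. Let $W_t(u_0,u_0')$ be the infimum of $\int d\,d\pi$ over the couplings $\pi$ of $P_t(u_0,\cdot)$ and $P_t(u_0',\cdot)$. The optimal cost is convex in the pair of marginals \cite[Theorem 4.8]{Vil2}. Hence for any such coupling,
\begin{equation}\label{convex}
W_{t+s}(u_0,u_0')\le\int W_s\,d\pi .
\end{equation}

\medskip
\noindent{\bf Step 1: Contraction of nearby states.}
Suppose that $-\infty<D\le-D_0$, and let $\varsigma=e^{D/2}$. We run $u'$ with the feedback $\lambda S_N^2(u-u')$ until
\[
\sigma=\inf\{t:\|u(t)-u'(t)\|\ge\varsigma\}\wedge1,
\]
and without feedback afterwards. This finite-rank linear term does not affect the construction in Proposition \ref{wp}, and $u'$ is adapted. If $D_0$ is large, then $\|f'\|_{H^1}\le C\lambda N\varsigma\le1$.

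By {\bf (C$_N$)}, $f'=\sum_jh_jg_j$ is a finite sum with adapted coefficients and $\sum_jh_j^2\le C\varsigma^2$. Thus $u'$ solves \eqref{eq} driven by the processes $\beta_j+\int_0^\cdot h_j\,ds$. By Girsanov's theorem and Pinsker's inequality, the law of $u'(1)$ is within $C\varsigma$ of $P_1(u_0',\cdot)$ in total variation. Since $d\le1$,
\[
W_1(u_0,u_0')\le\EE\,d(u(1),u'(1))+C\varsigma .
\]

If $\sigma<1$, the first estimate of Proposition \ref{nudge} gives $D/2\le D+C_1\cK$, that is $2C_1\cK\ge|D|$. If $\sigma=1$, the proposition gives
\[
D(u(1),u'(1))\le D-C_1R(u_0,u_0')+3C_1\cK-\tfrac12\log(1/\ell)1_{\{\Theta\le1/\ell\}}\le D+X .
\]
For the last inequality, note that $2C_1\cK\le1/\ell<\Theta$ implies $C_1R(u_0,u_0')\ge\frac1{2\ell}\ge\frac12\log(1/\ell)$.

On the event $\{|X|\le|D|/2\}$, Taylor's formula gives
\[
\psi(D+X)\le\psi(D)\Big(1-\frac X{|D|}\Big)^{-p}\le\psi(D)\Big(1+\frac{pX}{|D|}+\frac{CX^2}{D^2}\Big).
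\]
We take $C\ge p^2$, so that the right hand side is always nonnegative. The quantities $\varsigma$, $\PP(|X|>|D|/2)$ and $\PP(2C_1\cK\ge|D|)$ are at most $C|D|^{-p-2}\le C\psi(D)/D^2$, with $C$ independent of $D_0$. Since $\EE X\le-1$, we obtain for $D_0$ large
\[
W_1\le\psi(D)\Big(1-\frac p{2|D|}\Big)=d-\frac p{2D_0}\,d^{1+1/p}\qquad\text{on }\{D\le-D_0\}.
\]
Elsewhere $d=1$. Hence $W_1\le d$ everywhere, and by \eqref{convex} the sequence $(W_n)_{n\ge0}$ is nonincreasing.

\medskip
\noindent{\bf Step 2: Bringing two arbitrary states together.}
Let $u,u'$ solve \eqref{eq} with the same noise, and let $\vartheta>0$. By \eqref{down} there are an integer $T$ and $\varkappa>0$ such that $\|u(T-1)\|,\|u'(T-1)\|\le\vartheta$ on the event $\{\sup_{[0,T-1]}\|Z\|_{H^5}\le\varkappa\}$, whatever the initial conditions. This event has positive probability.

Independently of it, with probability at least $\frac12$, the variable $\cK$ associated with the increments of $Z$ on $[T-1,T]$ is at most $2\EE\cK$. Suppose that both events occur. Compare $u$ and $u'$ with the solution which starts from $0$ at time $T-1$, giving this solution the role of $u'$ in \eqref{stab}. By \eqref{H1} we get $\|u(T)-u'(T)\|\le C\vartheta$. Hence $D(u(T),u'(T))\le\log\vartheta+C$, with $C$ independent of $\vartheta$. Choose $\vartheta$ so that this is at most $-2D_0$. Then $d(u(T),u'(T))\le\frac12$ with a probability bounded from below. Therefore $W_T\le1-c$ on $V\times V$.

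\medskip
\noindent{\bf Step 3: Rate of convergence.}
Steps 1 and 2 show that $W_T\le d-c\,d^{1+1/p}$ everywhere. We use \eqref{convex} with an optimal coupling and apply Jensen's inequality. This gives
\[
W_{(n+1)T}\le W_{nT}-c\,W_{nT}^{1+1/p},\qquad\text{hence}\qquad W_{nT}\le Cn^{-p},
\]
uniformly on $V\times V$. By \eqref{convex} again, $W_t\le Ct^{-p}$ for all $t>0$. Thus $|P_t\Phi(u_0)-P_t\Phi(u_0')|\le Ct^{-p}$. We integrate in $u_0'$ against an invariant measure, which exists by Theorem \ref{smoothing}. This proves uniqueness and \eqref{rate} for $u_0\in V$. The case $u_0\in\tilde H^{0,1}$ follows by approximation. None of the constants depends on $\e$.

\medskip
\noindent{\bf Step 4: Vanishing vertical viscosity.}
Let $u^\e$ and $u^0$ start from $0$. The estimate \eqref{stab} for $u^\e-u^0$, written with $\nabla_0$, acquires the additional term
\[
2\e(\partial_3^2u^\e,u^\e-u^0)\le2\e\|\partial_3u^\e\|\|\partial_3u^0\| .
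\]
By \eqref{H1}, $u^\e(t)\to u^0(t)$ in $H$ a.s. for each $t$. Then \eqref{rate} gives $\limsup_{\e\to0}|\int\Phi\,d\mu_\e-\int\Phi\,d\mu_0|\le2C_pt^{-p}$, and we let $t\to\infty$.
\end{proof}

\section{Appendix}
\subsection{Roughness of the noise (Lemma \ref{lemrough})}
Here the constants depend on $B$ and $b$. It is enough to show that, for every $p$ and every small $\ell$, the path $Z$ is $\ell$-rough outside an event of probability at most $C_p\ell^p$. The lemma then follows by summing over dyadic $\ell$.

We have $\EE\|Z(t)-Z(s)\|_{H^5}^{2n}\le C_nB^n|t-s|^n$. By Kolmogorov's criterion, $\|Z\|_{C^{1/4}H^5}$ has moments of all orders. This takes care of the first requirement of Definition \ref{rough}.

Fix $x$ and a window $J$. Since $H^5\subset C^3$, we have $|\cM_\ell g_j(x)-\cD g_{j,3}(x)|\le C\ell\|g_j\|_{H^5}$. Hence $\sum_j|\cM_\ell g_j(x)|^2\ge b/4$ for small $\ell$. So one of the five components of $\cM_\ell Z(\cdot,x)$ is a real Brownian motion $Y$ with variance at least $b/20$ per unit time. Let
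\[
O=\sup_{\gamma\in\RR}\big|\{t\in J:|Y(t)-\gamma|\le4\delta\}\big| .
\]
For every $n\ge2$,
\[
O^n\le n!\int_{s_1<\dots<s_n,\ s_i\in J}\ \prod_{i=1}^{n-1}1_{\{|Y(s_{i+1})-Y(s_i)|\le8\delta\}}\,ds_1\cdots ds_n .
\]
The factors are independent, and the $i$-th has expectation at most $C\delta(s_{i+1}-s_i)^{-1/2}$. Thus $\EE\,O^n\le C_n\tau(\delta\sqrt\tau)^{n-1}$, and
\[
\PP(O>\tau/2)\le C_n(\delta/\sqrt\tau)^{n-1}=C_n\ell^{10(n-1)} .
\]
We take a union bound over the $\ell^{-200}$ windows and over an $\ell^{112}$-net of $\TT^3$, with $n$ large. When $\|Z\|_{C^{1/4}H^5}\le\ell^{-1}$, moving $x$ to the nearest point of the net changes $\cM_\ell Z$ by at most $C\ell^{111}\le\delta$. This gives the second requirement for every $x$. \hfill$\Box$

\subsection{Contraction by a finite-dimensional feedback (Proposition \ref{nudge})}
Let $\Theta_0=\Theta/C_1\ge1$, $\zeta=u-u'$ and $A=(|u|+|u'|)^\alpha$. We may assume that $\zeta(0)\ne0$. The constants $C$ below do not depend on $\ell,\lambda,N$ or $C_1$. We have
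\[
\|A\|_3\le C\big(1+\||u|^{\alpha+1}\|_{H^1}+\||u'|^{\alpha+1}\|_{H^1}\big).
\]
Since $\|f'\|_{L^\infty H^1}\le1$, the estimates \eqref{energy} and \eqref{H1} for $u$ and $u'$ give
\begin{equation}\label{Theta}
\sup_{[0,1]}\|u\|^2+\int_0^1\big(e+\|u'\|_{1,1}^2+\|A\|_3^2\big)dt\le C\Theta_0 .
\end{equation}
On $[0,\sigma]$ the last term of \eqref{stab} equals $-2\lambda\|S_N\zeta\|^2$. By Gronwall's lemma, for $s\le\sigma$,
\begin{equation}\label{gron}
\sup_{[s,\sigma]}\|\zeta\|^2+\int_s^\sigma\big(\|\nabla_\e\zeta\|^2+\|(1+A)\zeta\|^2+\lambda\|S_N\zeta\|^2\big)dt\le e^{C_2\Theta_0}\|\zeta(s)\|^2,
\end{equation}
with $C_2=C_2(\nu,a,\alpha)$. This proves the first assertion if $C_1\ge C_2$.

Now let $\sigma=1$ and $\Theta\le\ell^{-1}$. Then $\ell\le\ell_Z$, so $Z$ is $\ell$-rough. If $C_1$ is large, \eqref{Theta} gives \eqref{hypu} on $I=[0,1]$. The function $\zeta$ solves \eqref{lin} with
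\[
F=\zeta\cdot\nabla u'+\cN(u)-\cN(u')+\lambda S_N^2\zeta .
\]
We check the assumptions of Proposition \ref{key} with
\[
\Lambda^2=e^{C_2\Theta_0}\|\zeta(0)\|^2,\qquad \lambda=\ell^{-2M-1},\qquad k=(\lambda\ell^{-M-1})^4,\qquad N=k\lambda .
\]
Assumption (a) follows from \eqref{gron}, because $|u|\le1+A$.

We turn to (b). By \eqref{mono}, \eqref{Theta} and \eqref{gron}, for small $\ell$,
\[
\int_I\|F\|_1\,dt\le C(\Theta_0^{1/2}+\lambda)\Lambda\le\lambda\ell^{-1}\Lambda=\ell^Mk^{1/4}\Lambda .
\]
A frequency $(n,j)$ of $\zeta-S_N\zeta$ satisfies $|j|\ge N/4$ or $|n|\ge N/4$. Hence $\|kR_k\zeta\|\le\|S_N\zeta\|+CkN^{-1}\|\zeta\|_{1,0}$, and for small $\ell$,
\[
\int_I\|kR_k\zeta\|^2dt\le C\lambda^{-1}\Lambda^2\le\ell^{2M}\Lambda^2 .
\]

For (c), the inequality \eqref{LEI} applies directly to $\zeta$, and we estimate the three parts of $F$. By \eqref{tri1}, \eqref{fb} and an integration by parts,
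\[
|(\zeta\cdot\nabla u',\varphi\zeta-\fb)|\le C\|\varphi\|_{C^1}\|\zeta\|\big(\|u'\|_{1,1}\|\zeta\|_{1,0}+\|(1+A)\zeta\|\big).
\]
By \eqref{mono}, \eqref{fb} and $H^1\subset L^6$,
\[
-(\cN(u)-\cN(u'),\varphi\zeta-\fb)\le C\|A\zeta\|\|A\|_3\|\fb\|_6\le C\|\varphi\|_{C^1}\|\zeta\|\|A\|_3\|A\zeta\| .
\]
Finally, $S_N^2\zeta$ is orthogonal to $\fb$, and $(S_N\zeta,\varphi S_N\zeta)\ge0$. The commutator $[S_N,\varphi]$ has norm at most $CN^{-1}\|\varphi\|_{C^1}$ on $L^2$. Since $N\ge\lambda$,
\[
-\lambda(S_N^2\zeta,\varphi\zeta-\fb)\le\lambda\|\zeta\|\,\|[S_N,\varphi]\zeta\|\le C\|\varphi\|_{C^1}\|\zeta\|^2 .
\]
By \eqref{Theta} and \eqref{gron}, assumption (c) holds with $r_2=0$ and $\int_Ir_1\,dt\le C\Theta_0^{1/2}\Lambda^2\le\ell^{-1}\Lambda^2$, if $C_1$ is large.

Proposition \ref{key} gives a time $s$ with $\|\zeta(s)\|^2\le C\ell\Lambda^2$. Applying \eqref{gron} from that time, we obtain
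\[
\|\zeta(1)\|^2\le C\ell\,e^{2C_2\Theta_0}\|\zeta(0)\|^2\le\ell\,e^{2\Theta}\|\zeta(0)\|^2
\]
for $C_1$ large. This is the second assertion. \hfill$\Box$

\end{document}
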